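\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Band-time limiting for every finite bispectral pair]{Higher Heun operators and band-time limiting for every finite bispectral pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ and $Z$ be symmetric matrices, each block tridiagonal with respect to the eigenspaces of the other. We prove that for every choice of time and band cutoffs there is an operator that commutes with both cutoff projectors, has simple spectrum on the range and on the kernel of each, and is block pentadiagonal in both decompositions. Nothing is assumed about the eigenvalues or their multiplicities. Three block diagonals suffice when the pair has no component of Bannai--Ito type. For the Bannai--Ito polynomials we give the operator explicitly and show that five diagonals are necessary.
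\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to remove two restrictions from the algebraic construction of commuting operators in finite band-time limiting: the exclusion of the Bannai--Ito spectrum, and the requirement that the bispectral operators have simple eigenvalues.

Since the work of Slepian, Landau and Pollak (see \cite{Slep}), a band-time limiting operator has been diagonalized by finding a local operator that commutes with it and has simple spectrum. For Leonard pairs, Perline \cite{Perline}, following Perlstadt \cite{Perlstadt}, gave a bilinear formula for a commuting tridiagonal matrix. Gr\"unbaum, Vinet and Zhedanov \cite{GVZ} identified this matrix, and the classical commuting differential operators, as algebraic Heun operators
\begin{equation}\label{heun}
\tau_1LZ+\tau_2ZL+\tau_3L+\tau_4Z+\tau_0 .
\end{equation}
They observed that the spectrum degenerates for the Bannai--Ito polynomials. For the special case of the anti-Krawtchouk polynomials they proposed a pentadiagonal substitute and reported that its spectrum is in general simple.

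The operator \eqref{heun} has since been used with multiple eigenvalues, on distance-regular graphs \cite{CGV,BCV1}. It still commutes with the cutoffs there, but for general pairs with multiplicities its spectrum can be very degenerate, as we shall see. Its diagonalization by the Bethe ansatz is studied in \cite{BCV2}, and the Heun--Bannai--Ito operator in \cite{BCTVZ}. Pentadiagonal commuting matrices have recently been obtained for infinite scalar families of Dunkl type \cite{CG,TdS}. In \cite{TdS} simple spectrum and minimal bandwidth are proved for these families by splitting the problem into two scalar ones and shifting one of the two spectra.

To state our result, let $\cH$ be a finite-dimensional real Euclidean space and let
\[
L=\sum_{i\ge0}\lambda_iE_i,\qquad Z=\sum_{i\ge0}\mu_iF_i
\]
be the spectral decompositions of two symmetric operators, with the distinct eigenvalues of each listed in some order. An operator $M$ has \emph{width} at most $r$ if $E_iME_j=F_iMF_j=0$ for $|i-j|>r$. Thus widths one and two mean block tridiagonal and block pentadiagonal in \emph{both} decompositions. We call $L,Z$ a \emph{bispectral pair} if both have width at most one. The cutoffs and the limiting operators are
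\[
\pi_1=\sum_{i\le J}E_i,\quad \pi_2=\sum_{i\le K}F_i,\qquad V_1=\pi_1\pi_2\pi_1,\quad V_2=\pi_2\pi_1\pi_2 .
\]
A cutoff is \emph{proper} if it is neither $0$ nor $1$. We say that $M$ \emph{resolves} the cutoffs if it is symmetric, commutes with $\pi_1$ and $\pi_2$, and has simple spectrum on each of $\ran\pi_1$, $\ker\pi_1$, $\ran\pi_2$, $\ker\pi_2$. The eigenvectors of $M$ in $\ran\pi_k$ are then eigenvectors of $V_k$.

Put $a_i=\lambda_i+\lambda_{i+1}$ and $b_i=\mu_i+\mu_{i+1}$. A pair is \emph{irreducible} if it has no nontrivial invariant subspace. An irreducible pair is a \emph{Leonard pair} if its eigenvalues are simple. It is of \emph{Bannai--Ito type} if $L$ has at least four eigenvalues and $a_0=a_2$. In that case (see Section 2) affine changes of $L$ and $Z$ lead to
\begin{equation}\label{norm}
a_i=\begin{cases}1,& i-J\text{ even},\\ 0,& i-J\text{ odd},\end{cases}
\qquad
b_i=\begin{cases}1,& i-K\text{ even},\\ 0,& i-K\text{ odd}.\end{cases}
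\end{equation}

\begin{thm}
Let $L,Z$ be any bispectral pair.
\begin{enumerate}
\item[(i)] Every choice of cutoffs is resolved by an operator $M$ of width at most two. Width one suffices if no irreducible component of the pair is of Bannai--Ito type. If the pair is irreducible, $M$ is a symmetric polynomial in $L$ and $Z$.
\item[(ii)] If the $a_i$ are distinct and the $b_i$ are distinct, there are operators $S,X,Y$ of width at most one, independent of $J$ and $K$, such that $S-a_JY-b_KX$ resolves the cutoffs whenever both are proper.
\item[(iii)] For a Leonard pair of Bannai--Ito type with proper cutoffs, normalized by \eqref{norm}, the operator
\begin{equation}\label{explicit}
\{L^2,Z^2\}-(\lambda_J^2+\lambda_{J+1}^2)Z^2-(\mu_K^2+\mu_{K+1}^2)L^2+t\bigl(\{L,Z\}-L-Z\bigr)
\end{equation}
resolves the cutoffs for all but finitely many real $t$. If $\dim\cH\ge5$, no operator of width one does. Hence the bound two in {\rm(i)} is optimal.
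\end{enumerate}
\end{thm}

Here $\{\cdot,\cdot\}$ is the anticommutator, and a symmetric polynomial is one that is unchanged when its words are reversed.

Two known ideas enter the proof. The first is that \eqref{heun} begins a hierarchy of commuting operators. This hierarchy is due to Dolan and Grady \cite{DG} for the Onsager algebra. Its $q$-analogue was developed by Baseilhac, Koizumi and Belliard \cite{BK1,BB}, and its block tridiagonal form for the open XXZ chain is in \cite{BK2}. We need it for all spectra, so we derive what we use. The second idea is that quadratic polynomials in the Bannai--Ito generators satisfy the Racah relations \cite{GeVZ}. The main difficulty is the Bannai--Ito case with multiplicities. There the whole hierarchy degenerates at the parameters imposed by the cutoffs, and passing to $L^2,Z^2$ gives a priori only width three.

The plan is the following. Section 2 recalls three facts about tridiagonal pairs. Section 3 shows by an example that \eqref{heun} is not enough. Sections 4 and 5 are preparatory and set up the hierarchy. Section 6 treats band-time limiting away from the Bannai--Ito case, Section 7 treats that case, and Section 8 specializes to the Bannai--Ito polynomials. In Section 9 we answer a question of \cite{GVZ} about the commutant of $V_1$ and $V_2$. Section 10 contains our conclusions.

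\section{Background on tridiagonal pairs}

A bispectral pair is an orthogonal sum of irreducible ones. On each component the indices of the nonzero $E_i$ form an interval, as do those of the $F_i$. So cutoffs restrict to cutoffs, possibly improper, and widths can be computed componentwise. Until further notice the pair is irreducible. It is then a tridiagonal pair in the sense of Ito, Tanabe and Terwilliger, and the following results apply. They remain true if $L$ and $Z$ are exchanged or either ordering is reversed.

\smallskip
(A) \cite[Lemma 4.5, Theorem 4.6]{ITT}. The operators $L$ and $Z$ have the same number $N+1$ of eigenvalues, and $\cH=\sum_{j\le i}F_j\cH\oplus\sum_{j>i}E_j\cH$ for each $i$ (a direct sum, not an orthogonal one).

\smallskip
(B) \cite[Theorems 10.1, 11.1]{ITT}. There are real polynomials
\begin{align*}
\Phi(x,y)&=x^2-\beta xy+y^2-\gamma(x+y)-\rho,\\
\Psi(x,y)&=x^2-\beta xy+y^2-\gamma^*(x+y)-\rho^*,
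\end{align*}
with the same $\beta$, such that $\Phi(\lambda_i,\lambda_{i+1})=\Psi(\mu_i,\mu_{i+1})=0$ for $0\le i<N$. Any such polynomials may be used below.

\smallskip
(C) \cite[Theorem 2.6]{NT2}. Let $e_0,\dots,e_N$ and $f_0,\dots,f_N$ be the projections belonging to two direct sum decompositions of any real vector space. Put $l=\sum\lambda_ie_i$, $z=\sum\mu_if_i$, and suppose that $e_ize_j=f_ilf_j=0$ for $|i-j|>1$. If $\mathcal A$ is the algebra generated by $l$ and $z$, then $e_0\mathcal Ae_0$ is commutative and is generated by the elements $e_0z^ke_0$.

\smallskip
Write $\cH_i=E_i\cH$. By (C), the symmetric operators $E_0Z^kE_0$ have a common eigenvector $v_0\in\cH_0$. It generates $\cH$, so $\cH_0=\R v_0$. Likewise $\dim\cH_N=1$. An operator commuting with $L$ and $Z$ has $v_0$ as an eigenvector and is therefore a scalar. By the double commutant theorem every operator is a polynomial in $L,Z$, and so every symmetric operator is a symmetric polynomial. This gives the last assertion of (i). If $N=0$ then $\dim\cH=1$ and there is nothing to prove, so we assume $N\ge1$.

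We shall also need
\begin{equation}\label{top}
E_NZ^Nv_0\ne0 .
\end{equation}
Otherwise $F_0v_0\in\sum_{i<N}\cH_i$, because $F_0$ is a polynomial of degree $N$ in $Z$. Two applications of (A) then give $F_0v_0=0$ and $v_0=0$.

The two roots of $\Phi(\cdot,\lambda_i)$ are $\lambda_{i\pm1}$, whence
\begin{equation}\label{rec}
\lambda_{i-1}-\beta\lambda_i+\lambda_{i+1}=\gamma\qquad(0<i<N).
\end{equation}
We define $\lambda_{N+1}$ by the same relation and set $\delta_i=\lambda_{i+1}-\lambda_i$. Finally,
\begin{equation}\label{sums}
a_i^2-\gamma a_i-\rho=(\beta+2)\lambda_i\lambda_{i+1}.
\end{equation}
If $\beta\neq-2$, the number $a_i$ thus determines the set $\{\lambda_i,\lambda_{i+1}\}$. Also $a_i\ne a_{i+1}$ always. Hence there are two possibilities. Either the $a_i$ are distinct and the $b_i$ are distinct, or $N\ge3$, $\beta=-2$ and each of these sequences alternates between two different values. The second is the Bannai--Ito type, and this justifies \eqref{norm}.

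\section{Why one Heun operator is not enough}

For proper cutoffs, \eqref{heun} commutes with $\pi_1$ exactly when
\[
\tau_1\lambda_{J+1}+\tau_2\lambda_J+\tau_4=\tau_1\lambda_J+\tau_2\lambda_{J+1}+\tau_4=0,
\]
and similarly for $\pi_2$. As in \cite{GVZ}, the solutions are the affine functions of Perline's operator
\begin{equation}\label{perline}
\{L,Z\}-a_JZ-b_KL .
\end{equation}

Take $N=2r+1$, $\theta_k=k\pi/(N+1)$ and, with Pauli matrices acting on $(\R^2)^{\otimes N}$,
\[
L=\sum_{k=1}^N\sigma^z_k,\qquad Z=\sum_{k=1}^N(\cos\theta_k\,\sigma^z_k+\sin\theta_k\,\sigma^x_k).
\]
This is a bispectral pair with $\lambda_i=\mu_i=N-2i$. It is irreducible: its algebra contains the components $\sum\cos\theta_k\,\sigma^z_k$ and $\sum\sin\theta_k\,\sigma_k^\pm$ of $Z$, and their repeated commutators give each $\sigma^\pm_k$, since the cosines are distinct.

Let $U$ be the reversal of the tensor factors followed by $\sigma^z\otimes\dots\otimes\sigma^z$. This involution commutes with $L$ and anticommutes with $Z$. Its trace on $\cH_i$ is the coefficient of $x^i$ in $(1-x)(1+x^2)^r$. Choose $J=2j$ and $K=r$, so that $b_K=0$. Then $U$ anticommutes with \eqref{perline} and has trace $\binom rj$ on $\ran\pi_1$. So \eqref{perline} has an eigenvalue of multiplicity at least $\binom rj$ on $\ran\pi_1$, although the sums $a_i$, and the sums $b_i$, are distinct.

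\section{Higher Heun operators}

Call $(X,Y)$ a \emph{pencil} if $X+tY$ commutes with $L+tZ$ for all $t$, that is,
\[
[L,X]=[Z,Y]=0,\qquad [L,Y]=[X,Z]=:C .
\]
Since $(\lambda_i-\lambda_j)E_iYE_j=E_i[X,Z]E_j$, the operator $Y$ has width at most one, and so has $X$. Call $T=(X,Y,A,B)$ a \emph{quadruple} if $X,A$ commute with $L$, $Y,B$ commute with $Z$, and
\begin{equation}\label{quad}
G:=LY+A=XZ+B,\qquad H:=YL+A=ZX+B .
\end{equation}
Then $(X,Y)$ is a pencil, with $C=G-H$, and we say that $T$ \emph{extends} it. An extension is unique up to a multiple of $(0,0,1,1)$. Pencils and quadruples form vector spaces stable under transposition. The definitions are invariant under the \emph{duality} $L\leftrightarrow Z$, $X\leftrightarrow Y$, $A\leftrightarrow B$, $G\leftrightarrow H$.

With $S=G+H$, the higher Heun operator of $T$ is
\begin{equation}\label{M}
\begin{aligned}
M_T(a,b)=S-aY-bX&=\{L,Y\}-aY+2A-bX\\
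&=\{Z,X\}-bX+2B-aY .
\end{aligned}
\end{equation}
For $i\ne j$ we have
\begin{equation}\label{blocks}
E_iM_TE_j=(\lambda_i+\lambda_j-a)E_iYE_j,\qquad F_iM_TF_j=(\mu_i+\mu_j-b)F_iXF_j .
\end{equation}
So $M_T$ has width at most one. It commutes with $\pi_1$ if $a=a_J$, and with $\pi_2$ if $b=b_K$. The quadruple $T_0=(L,Z,0,0)$ has $S_0=\{L,Z\}$ and $C_0=[L,Z]$, and gives \eqref{perline}. The \emph{trivial} quadruples $(0,0,1,1)$, $(1,0,0,-Z)$, $(0,1,-L,0)$ give scalars.

For an operator $O$ of width at most one, we write $O=O^-+O^0+O^+$, where the three terms map $\cH_i$ to $\cH_{i-1}$, $\cH_i$ and $\cH_{i+1}$.

\begin{lem}\label{l:basic}
For every quadruple, $M_T(a,b)$ commutes with $M_{T_0}(a,b)$, and
\[
[S_0,S]=[C_0,C]=[S_0,C]+[C_0,S]=0 .
\]
\end{lem}

\begin{proof}
The definitions give
\[
[L,S]=\{L,C\}=-[S_0,X],\qquad [Z,S]=-\{Z,C\}=-[S_0,Y].
\]
Hence $[M_{T_0}(a,b),M_T(a,b)]=[S_0,S]$ for all $a,b$. Letting $a$ run over the $a_i$ and $b$ over the $b_i$, we see that this commutator commutes with all cutoffs, hence with $L$ and $Z$. It is a traceless scalar, so it vanishes. By the Jacobi identity,
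\[
[C_0,S]=-[L,\{Z,C\}]-[Z,\{L,C\}]=-[S_0,C].
\]
Finally,
\[
E_i[C_0,C]E_k=\sum_j(\lambda_i-\lambda_j)(\lambda_j-\lambda_k)E_i(ZE_jY-YE_jZ)E_k ,
\]
and only indices $j$ adjacent to both $i$ and $k$ contribute. For $i\ne k$ the sum is empty or a multiple of $E_i[Z,Y]E_k=0$. So $[C_0,C]$ commutes with $L$, and by duality with $Z$. It vanishes as before.
\end{proof}

Write $\Phi_L(O)=\sum_{i,j}\Phi(\lambda_i,\lambda_j)E_iOE_j$, and define $\Psi_Z$ likewise. We set $R(T)=(X',Y')$, where
\begin{equation}\label{R}
\begin{aligned}
X'&=\Phi_L(Y)+\bigl((2-\beta)L-\gamma\bigr)A-\gamma^*LX,\\
Y'&=\Psi_Z(X)+\bigl((2-\beta)Z-\gamma^*\bigr)B-\gamma ZY .
\end{aligned}
\end{equation}
The map $R$ commutes with transposition. By \eqref{quad},
\begin{align}
X'&=LG-\beta GL+HL-\gamma(G+YL)-\gamma^*LX-\rho Y,\label{X1}\\
Y'&=ZH-\beta ZG+GZ-\gamma^*(G+ZX)-\gamma ZY-\rho^*X.\label{Y1}
\end{align}
Since $[G,Z]=CZ$, the last formula can also be written
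\begin{equation}\label{Y2}
Y'=ZP+CZ-\gamma^*G-\rho^*X,\qquad P=H+(1-\beta)G-\gamma Y-\gamma^*X .
\end{equation}

\begin{lem}\label{l:rec}
$R(T)$ is a pencil.
\end{lem}

\begin{proof}
By (B), $\Phi_L(Y)=\Phi(L,L)Y^0$. So $X'$ commutes with $L$, and dually $Y'$ commutes with $Z$. In $[X',Z]-[L,Y']$ the terms with $\rho,\rho^*$ vanish. Those with $\gamma$ cancel because $[G+YL,Z]=CZ+YC_0=[L,YZ]$, and dually so do those with $\gamma^*$. What remains from \eqref{X1} and \eqref{Y1} is $\beta[LZ,G]-[LZ,H]-[ZL,G]$. Four times this is
\[
(\beta-2)[S_0,S]+\beta\bigl([S_0,C]+[C_0,S]\bigr)+(\beta+2)[C_0,C]=0 .\qedhere
\]
\end{proof}

For a pencil put $W=LY-XZ=YL-ZX$. Then
\begin{equation}\label{WZ}
[W,Z]=C_0Y-CZ .
\end{equation}

\begin{lem}\label{l:ext}
If $E_0[W,Z^k]E_0=0$ for all $k$, the pencil extends to a quadruple with $Av_0=0$. Every pencil of symmetric operators extends to a quadruple of symmetric operators.
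\end{lem}

\begin{proof}
By \eqref{WZ}, $E_i[W,Z]E_j$ vanishes for $|i-j|>2$, and for $|i-j|=2$ it is a multiple of $E_i[Z,Y]E_j=0$. Dually $F_i[W,L]F_j=0$ for $|i-j|>1$. Consider $\cH\oplus\varepsilon\cH$, with $\varepsilon^2=0$. We have just checked that
\[
e_i=E_i,\qquad f_i=(1+\varepsilon W)F_i(1-\varepsilon W)
\]
satisfy the hypotheses of (C), with $l=L$ and $z^k=Z^k+\varepsilon[W,Z^k]$. By assumption each $e_0z^ke_0$ preserves $\R v_0$, so $e_0\mathcal Av_0=\R v_0$.

The submodule $\mathcal Av_0$ therefore does not contain $\varepsilon v_0$, and so meets the irreducible submodule $\varepsilon\cH$ in zero. It projects onto $\cH$. Hence it has the form $\{v-\varepsilon Av: v\in\cH\}$ with $Av_0=0$. Its invariance under $l$ and $z$ says that $[A,L]=0$ and $[W+A,Z]=0$. Take $B=W+A$.

If $X,Y$ are symmetric, so is $W$. Then $[W,Z^k]$ is antisymmetric, and the hypothesis holds because $\dim\cH_0=1$. Average the quadruple obtained with its transpose.
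\end{proof}

By Lemmas \ref{l:rec} and \ref{l:ext} there is a sequence of symmetric quadruples $T_n=(X_n,Y_n,A_n,B_n)$, starting from $T_0$, in which $T_{n+1}$ extends $R(T_n)$. We call any such sequence a \emph{chain}.

\section{Three properties of the hierarchy}

\begin{pr}\label{p:gen}
For every chain and $0\le i<N$,
\[
\cH_{i+1}=\R[Z^0]Z^+\cH_i=\sum_nY_n^+\cH_i .
\]
\end{pr}

\begin{proof}
Let $\cD$ be the unital algebra generated by all $X_n$, $Y_n^0$, $A_n$. It contains $L$ and $Z^0$. We first record some relations on $\cH_i$, valid for each member $T$ of the chain.

Put $\Omega=Z^+Y^--Y^+Z^-$. The diagonal part of $[C_0,C]=0$ shows that
\begin{equation}\label{g0}
Z^-Y^+-Y^-Z^+\in\R\Omega\quad\text{on }\cH_i .
\end{equation}
Indeed, the left side vanishes for $i=N$, and for $i<N$ it occurs in that relation with the coefficient $-\delta_i^2\ne0$. Now use $[X,Z]=C$, $[Y,Z]=0$ and $[A,Z]=CZ-C_0Y$, the last of which is \eqref{WZ}. Their raising parts, and their diagonal parts combined with \eqref{g0}, give
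\begin{gather}
[X,Z^+]=\delta_iY^+,\quad [Y^0,Z^+]=[Z^0,Y^+],\quad [A,Z^+]=\delta_i(Y^+Z^0-Z^+Y^0),\label{g1}\\
[X,Z^0],\ [Y^0,Z^0],\ [A,Z^0]\in\R\Omega .\label{g2}
\end{gather}
In \eqref{Y2} we have $P^+=-\delta_{i+1}Y^+$ by \eqref{rec}, $P^0\in\cD$, and $P^-\in\R Y^-$. The raising part of \eqref{Y2} is, for $i<N$,
\begin{equation}\label{g3}
Y'^+=-\delta_{i+1}Z^0Y^++\delta_iY^+Z^0+Z^+P^0-\gamma^*\lambda_{i+1}Y^+ .
\end{equation}
Its diagonal part shows that $\delta_{i+1}Z^-Y^++\delta_iY^-Z^+$ lies in $\cD+\R Z^+Y^-+\R Y^+Z^-$. For $i\le N-2$ we have $\delta_i+\delta_{i+1}=\lambda_{i+2}-\lambda_i\neq0$, so \eqref{g0} yields
\begin{equation}\label{g4}
Y^-Z^+\in\cD+\R Z^+Y^-+\R Y^+Z^-\quad\text{on }\cH_i .
\end{equation}

Define $U_{-1}=0$, $U_0=\cH_0$ and $U_{i+1}=\R[Z^0]Z^+U_i$. We claim that for $0\le i<N$ and all $n$,
\begin{equation}\label{ind}
Y_n^-U_i\subset U_{i-1},\qquad \cD U_i\subset U_i,\qquad Y_n^+U_i\subset U_{i+1}.
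\end{equation}
The third inclusion follows from the second by \eqref{g3} and induction on $n$. The first two are clear for $i=0$. Suppose that \eqref{ind} holds up to some $i\le N-2$, and consider the vectors of $U_{i+1}$ that every $Y_n^-$ maps into $U_i$. They include $Z^+U_i$, by \eqref{g4}. They form a $Z^0$-invariant space, by the transpose of \eqref{g3} and because $\delta_{i+1}\ne0$. This proves the first inclusion for $i+1$. It follows that each $\Omega$ preserves $U_{i+1}$. By \eqref{g1} the generators of $\cD$ map $Z^+U_i$ into $U_{i+1}$, and by \eqref{g2} they then preserve $U_{i+1}$. The claim is proved.

Let $U=\sum_{i\le N} U_i$. By \eqref{ind}, $Z$ maps $U'=\sum_{i<N}U_i$ into $U$. Hence $Z^kv_0\in U$ for $k\le N$, and so for all $k$, since $Z$ has $N+1$ eigenvalues. By \eqref{top}, $U=U'+\R Z^Nv_0$. Thus $U$ is invariant under $Z$ and $L$, and $U_i=\cH_i$ for all $i$.

Lastly, $\sum_nY_n^+\cH_i$ contains $Z^+\cH_i$. It is $Z^0$-invariant, by \eqref{g3} if $i+1<N$ and because $\dim\cH_N=1$ otherwise.
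\end{proof}

\begin{lem}\label{l:uniq}
Let $(X,Y)$ be a pencil with $X^t=\eta X$ and $Y^t=\eta Y$, where $\eta=\pm1$. If $Xv_0=Yv_0=0$, then $X=Y=0$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the space of quadruples with $T^t=\eta T$ whose four entries annihilate $v_0$. For a pencil as in the statement, $Wv_0=0$ and $W^t=\eta W$, so Lemma \ref{l:ext} gives an extension $T$ with $Av_0=0$. Then $A^tv_0=0$ as well, and $(T+\eta T^t)/2$ is an extension in $\mathcal N$.

Let $T\in\mathcal N$. Then $X'v_0=0$ by \eqref{R}. By \eqref{Y2}, $Y'v_0=LYZv_0-YLZv_0$. This vanishes, since $Y$ annihilates $v_0$ and $Zv_0$, and $LZv_0$ lies in their span. So $R(T)$ also has an extension in $\mathcal N$.

Let $v$ lie in the common kernel of all entries of all members of $\mathcal N$, and let $T\in\mathcal N$. Then $XLv=ALv=0$, $YLv=(H-A)v=0$ and $GLv=LHv=0$. The equation $X'v=0$ and \eqref{X1} now give $HLv=0$, so that $BLv=(H-ZX)Lv=0$. The common kernel is thus invariant under $L$, and dually under $Z$. It contains $v_0$, so it is $\cH$.
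\end{proof}

\begin{pr}\label{p:span}
All pencils and all quadruples consist of symmetric operators. The space of quadruples has dimension $\dim\cH_1+3$, and is spanned by any chain together with the trivial quadruples.
\end{pr}

\begin{proof}
Let $(X,Y)$ be an antisymmetric pencil. Then $Xv_0=Y^0v_0=0$. On $\cH_1$ the operator $X$ commutes with $Z^0$, which has a cyclic vector by Proposition \ref{p:gen}. So on $\cH_1$ it is a polynomial in $Z^0$, hence symmetric, hence zero. Therefore $\delta_0Y^+v_0=[X,Z^+]v_0=0$, and $X=Y=0$ by Lemma \ref{l:uniq}. In an antisymmetric quadruple $A=B$ is then a scalar, so it vanishes too. This proves the first assertion.

By Lemma \ref{l:uniq}, the map $T\mapsto(Xv_0,Yv_0,Av_0)$ into $\cH_0\oplus(\cH_0+\cH_1)\oplus\cH_0$ is now injective. By Proposition \ref{p:gen}, the images of a chain and of the trivial quadruples span the target.
\end{proof}

\begin{pr}\label{p:comm}
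For fixed $a,b$, all the operators $M_T(a,b)$ commute.
\end{pr}

\begin{proof}
It suffices to show that $Q_{kl}=[M_{T_k}(a,b),M_{T_l}(a,b)]$ vanishes identically in $a,b$ for a chain. As is usual for the Onsager algebra, we use induction on $n=k+l$, the case $n=0$ being trivial. Let $k+l=n-1$. The diagonal parts of the coefficients of $b^2$, $ab$ and $b$ in $Q_{kl}=0$ give
\[
[X_k,X_l]=[Y_k^0,X_l]+[X_k,Y_l^0]=[A_k,X_l]+[X_k,A_l]=0,
\]
where we used $S^0=2LY^0+2A$. By \eqref{R}, $[X_{k+1},X_l]+[X_k,X_{l+1}]=0$. Since $[X_0,X_n]=0$, we get $[X_k,X_l]=0$ whenever $k+l=n$, and dually $[Y_k,Y_l]=0$.

For $k+l=n$ we can thus write $Q_{kl}=D_0+aD_1+bD_2+abD_3$ with antisymmetric $D_j$. By Lemma \ref{l:basic} this commutes with $S_0-aZ-bL$. The coefficients of $a^2b$ and $ab^2$ show that $D_3$ is a scalar, so $D_3=0$. Those of $a^2$, $b^2$, $ab$ show that $(D_2,D_1)$ is a pencil, which vanishes by Proposition \ref{p:span}. Then $D_0$ is a scalar, so $D_0=0$.
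\end{proof}

\section{Band and time limiting away from the Bannai--Ito case}

Call a real number $a$ \emph{adapted} to $\pi_1$ if, for $0\le i<N$, the equality $a_i=a$ holds exactly when $i=J$. For an improper cutoff this means that $a$ differs from all the $a_i$. We use the same term for $b$ and $\pi_2$.

\begin{pr}\label{p:simple}
Let the pair be irreducible and let $a,b$ be adapted to $\pi_1,\pi_2$. Then $M_T(a,b)$ resolves the cutoffs for all $T$ outside finitely many hyperplanes in the space of quadruples.
\end{pr}

\begin{proof}
The operators $M_T(a,b)$ are symmetric and commute with each other and with the cutoffs. Let $\mathcal M$ be the algebra they generate, and suppose $\pi_1\neq0$. If $\cH_{i+1}\subset\ran\pi_1$, $i<N$, and $v\in\cH_i$, then \eqref{blocks} gives
\[
M_T(a,b)v\equiv(a_i-a)Y^+v\pmod{\cH_0+\dots+\cH_i},\qquad a_i\ne a .
\]
By Proposition \ref{p:gen} and induction on $i$, $\mathcal Mv_0=\ran\pi_1$. A commuting family of symmetric operators with a cyclic vector has one-dimensional joint eigenspaces. So the eigenvalues of $M_T(a,b)$ on $\ran\pi_1$ are pairwise different linear functions of $T$. Reversing the order of the eigenspaces, which does not change the quadruples, gives the same conclusion on $\ker\pi_1$. Duality gives it for $\pi_2$.
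\end{proof}

Adapted $a,b$ exist whenever the pair is not of Bannai--Ito type. For a reducible pair, resolving operators on the irreducible components can be added after shifting them by constants that make their spectra disjoint. This proves the second assertion of (i), and reduces the first to irreducible pairs of Bannai--Ito type.

Under the hypothesis of (ii), $a_J$ and $b_K$ are adapted on every component. There are finitely many $J,K$, so one quadruple on each component serves for all of them. We separate the spectra of the components by adding multiples of $(0,0,1,1)$, and take the direct sum. This proves (ii).

\section{The Bannai--Ito case}

Let the pair be of Bannai--Ito type and normalized by \eqref{norm}. We take
\[
\Phi=\Psi=(x+y)(x+y-1),
\]
so that $\beta=-2$, $\gamma=\gamma^*=1$, $\rho=\rho^*=0$.

\subsection*{The squared pair}
Put $\hat L=L^2$ and $\hat Z=Z^2$. Join each real $x$ to $-x$ and to $1-x$. The resulting graph has no cycle of length three or more, because the product of the two reflections is a translation. The $\lambda_i$ form a path in it. Hence $\lambda_i^2=\lambda_j^2$ with $i<j$ only if $j=i+1$ and $a_i=0$. The eigenspaces of $\hat L$ are therefore the spaces $\cH_i+\cH_{i+1}$ with $a_i=0$, and possibly $\cH_0$ and $\cH_N$ alone. The same holds for $\hat Z$. In particular, an operator commuting with $\hat L$ is block tridiagonal with respect to the $E_i$, and dually.

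With the natural orderings, $\hat L,\hat Z$ is a bispectral pair, in general reducible, and $\pi_1,\pi_2$ are cutoffs for it. Consecutive eigenvalues have the form $s^2,(1-s)^2$, and so annihilate
\[
\hat\Phi(x,y)=(x-y)^2-2(x+y)+1 .
\]
We use $\hat\Phi$ for both polynomials in (B) on every component. The recursion \eqref{R} of the squared pair is then
\[
\hat R(\hat X,\hat Y,\hat A,\hat B)=\bigl(\hat\Phi_{\hat L}(\hat Y)-2\hat A-2\hat L\hat X,\ \hat\Phi_{\hat Z}(\hat X)-2\hat B-2\hat Z\hat Y\bigr).
\]
By \eqref{sums} with $\beta=2$, the sums of consecutive eigenvalues of $\hat L$ are distinct, as are those of $\hat Z$. So there are numbers $\hat a,\hat b$ adapted to $\pi_1,\pi_2$ on all components at once.

Proposition \ref{p:simple} applied to the squared pair gives a resolving operator whose width for $L,Z$ is at most three. To reach two, we shall write enough quadruples of $\hat L,\hat Z$ as quadratic expressions in those of $L,Z$.

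\subsection*{A quadratic identity}
Let $T^{(0)}=(0,0,1,1)$, and let $T^{(n+1)}$ extend the pencil $R(T^{(n)})+\frac12(X^{(n)},Y^{(n)})$. Consider the formal series
\[
T=(X,Y,A,B)=\sum_{n\ge0}T^{(n)}w^{-n},\qquad \Gamma=M_T(1,1),\qquad u=w-\tfrac12 .
\]
Then $R(T)=u(X,Y)$. By \eqref{M} and \eqref{R} this reads
\begin{equation}\label{anti}
\{L,\Gamma\}=(u-L)X+A,\qquad\{Z,\Gamma\}=(u-Z)Y+B .
\end{equation}
By \eqref{blocks}, $\Gamma$ commutes with $L^2$ and $Z^2$, while $S=M_T(0,0)$ commutes with $L^2-L$ and $Z^2-Z$. A bar will denote the substitution $w\mapsto-w$. The next identity is an analogue of the quantum determinant relation for the reflection equation \cite{Skl}.

\begin{lem}\label{l:det}
$\Gamma\bar\Gamma$ is a scalar series $\Delta=4+O(w^{-1})$.
\end{lem}

\begin{proof}
Put $\Theta=X+Y$, $\Xi=\Gamma+\frac12\Theta=S-\frac12\Theta$ and $\Lambda=L+Z-\frac12$. Then $[\Lambda,\Theta]=0$. Add the equations \eqref{anti} and use
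\[
A+B-LX-ZY=S-\tfrac12\{L+Z,\Theta\}.
\]
The result is $\{\Lambda,\Xi\}=w\Theta$. Define
\[
\Delta=\Xi\bar\Xi+\tfrac14\Theta\bar\Theta,\qquad\Sigma=\Theta\bar\Xi+\Xi\bar\Theta .
\]
Then $[\Lambda,\Delta]=\{\Lambda,\Xi\}\bar\Xi-\Xi\{\Lambda,\bar\Xi\}=w\Sigma$.

On the other hand, $\Gamma\bar\Gamma=\Delta-\frac12\Sigma$ commutes with $L^2$, and $S\bar S=\Delta+\frac12\Sigma$ commutes with $L^2-L$. Hence $[L,\Delta]=[L^2-\frac12L,\Sigma]$, and likewise for $Z$. Therefore
\[
w\Sigma=\bigl[L^2+Z^2-\tfrac12(L+Z),\Sigma\bigr].
\]
Comparing leading powers of $w$ gives $\Sigma=0$. So $\Gamma\bar\Gamma=\Delta$ commutes with $L$ and $Z$. Its constant term is $4$, because that of $\Gamma$ is $2$.
\end{proof}

For a formal Laurent series $O$ in $w^{-1}$ set $\br O=O\bar\Gamma+\Gamma\bar O$. This operation commutes with left and right multiplication by $\hat L$, $\hat Z$ and $w^2$. By Lemma \ref{l:det}, for any operator $D$ independent of $w$,
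\begin{equation}\label{br}
\br\Gamma=2\Delta,\qquad\br{[D,\Gamma]}=[D,\Delta]=0,\qquad\br{w\{D,\Gamma\}}=w[D,\Delta]=0 .
\end{equation}
Define $\hat T=(\hat X,\hat Y,\hat A,\hat B)=\sum_n\hat T^{(n)}w^{-n}$ by
\begin{equation}\label{hatT}
\hat X=\br X,\quad\hat Y=\br Y,\quad\hat A=\br{(L-u)A},\quad\hat B=\br{(Z-u)B}.
\end{equation}

\begin{lem}\label{l:hat}
The $\hat T^{(n)}$ are quadruples for $\hat L,\hat Z$, and their higher Heun operators have width at most two for $L,Z$. The $\hat X^{(n)}$ are symmetric and commute with each other. Moreover
\begin{equation}\label{hatrec}
\hat R(\hat T)=-\bigl(2w^2+\tfrac12\bigr)(\hat X,\hat Y)+2\Delta\,(4\hat L-1,\,4\hat Z-1).
\end{equation}
\end{lem}

\begin{proof}
Clearly $\hat X,\hat A$ commute with $\hat L$, and $\hat Y,\hat B$ with $\hat Z$. From $W=LY-XZ=B-A$ and from \eqref{anti} we get
\begin{align*}
L^2Y-XZ^2&=LW+WZ-L(Y-X)Z,\\
[LZ,\Gamma]=L\{Z,\Gamma\}-\{L,\Gamma\}Z&=uW+LB-AZ-L(Y-X)Z .
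\end{align*}
Subtracting,
\[
L^2Y+(L-u)A=XZ^2+(Z-u)B+[LZ,\Gamma].
\]
Apply $\br{\cdot}$ to this identity and to its transpose. By \eqref{br} we obtain the two equations \eqref{quad} for $\hat T$.

The coefficients of $\hat Y$ are sums of products of two operators of width at most one. The term $2\hat A-b\hat X$ in \eqref{M} commutes with $\hat L$. So the higher Heun operator is block pentadiagonal with respect to the $E_i$, and dually with respect to the $F_i$.

For real $t$ we have $\Gamma+tX=M_T(1,1-t)$. By Propositions \ref{p:span} and \ref{p:comm}, the coefficients of
\[
(\Gamma+tX)(\bar\Gamma+t\bar X)-\Delta=t\hat X+t^2X\bar X
\]
are commuting symmetric operators. Divide by $t$ and let $t\to0$ to get the same for $\hat X$.

Finally, \eqref{hatrec} follows from \eqref{br} on applying $\br{\cdot}$ to
\begin{equation}\label{key}
\hat\Phi_{\hat L}(Y)-2(L-u)A-2L^2X=(4L^2-1)\Gamma+2w\{L,\Gamma\}-\bigl(2w^2+\tfrac12\bigr)X
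\end{equation}
and to its dual. We check \eqref{key} block by block, using
\[
\hat\Phi(x^2,y^2)=\bigl((x+y)^2-1\bigr)\bigl((x-y)^2-1\bigr).
\]
Let $|i-j|=1$. If $\lambda_i+\lambda_j=1$, both $(i,j)$ blocks vanish. If $\lambda_i+\lambda_j=0$, both equal $(1-4\lambda_i^2)E_iYE_j$. On a diagonal block, with $\lambda=\lambda_i$, equations \eqref{M} and \eqref{anti} give
\[
(2\lambda-1)Y^0=\Gamma^0-2A+X,\qquad A=2\lambda\Gamma^0+(\lambda-u)X .
\]
The left side of \eqref{key} is therefore
\begin{multline*}
-(2\lambda+1)\Gamma^0+2(\lambda+u+1)A-(2\lambda^2+2\lambda+1)X\\
=\bigl(4\lambda^2-1+2\lambda(2u+1)\bigr)\Gamma^0-(2u^2+2u+1)X ,
\end{multline*}
which is the right side.
\end{proof}

\subsection*{Splitting the squared pair}

\begin{lem}\label{l:split}
There is an orthogonal decomposition of $\cH$ into subspaces that are irreducible for $\hat L,\hat Z$ and invariant under all entries of all $\hat T^{(n)}$.
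\end{lem}

\begin{proof}
Let $\Pi$ be an orthogonal projector commuting with $\hat L$ and $\hat Z$. Suppose that the series of quadruples $[\Pi,\hat T]$ is nonzero, with leading power $w^{-n}$. By \eqref{hatrec},
\[
\hat R([\Pi,\hat T])=-\bigl(2w^2+\tfrac12\bigr)\bigl([\Pi,\hat X],[\Pi,\hat Y]\bigr).
\]
So $[\Pi,\hat X]$ and $[\Pi,\hat Y]$ are $O(w^{-n-2})$, and the leading coefficient of $[\Pi,\hat T]$ has the form $(0,0,D,D)$. Comparing the coefficients of $w^{-n}$ shows that
\begin{equation}\label{D}
D=[\Pi,\hat X^{(n+2)}]\ \text{ is nonzero and commutes with $\hat L$ and $\hat Z$.}
\end{equation}
This $D$ is antisymmetric and satisfies $D=\Pi D+D\Pi$ and $\Pi D\Pi=0$. Thus $D\Pi=0$ would contradict \eqref{D}.

If $\Pi$ projects onto an isotypic component for $\hat L,\hat Z$, then it commutes with $D$, and $D\Pi=\Pi D\Pi=0$. So the isotypic components are invariant under $\hat T$.

Such a component is isometric to $\cW\otimes\R^r$, with $\hat L,\hat Z$ acting irreducibly on $\cW$. By Section 2 its first $\hat L$-eigenspace is $v\otimes\R^r$ for some vector $v$. The commuting symmetric operators $\hat X^{(n)}$ preserve this space. Choose in it an orthonormal basis $v\otimes e_s$ of joint eigenvectors, and let $\Pi$ project onto $\cW\otimes e_s$. An operator $D$ as in \eqref{D} annihilates $v\otimes e_s$, hence all of $\cW\otimes e_s$. Again $D\Pi=0$, so $\Pi$ commutes with $\hat T$.
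\end{proof}

\subsection*{End of the proof of (i)}
Let $\cT$ be the span of the $\hat T^{(n)}$ and of the trivial quadruples of $\hat L,\hat Z$. Let $\cW$ be a summand in Lemma \ref{l:split} with $\dim\cW>1$, and let $\cT_\cW$ be the restriction of $\cT$ to it. We claim that $\cT_\cW$ contains every quadruple of $\cW$.

Since $\hat X,\hat Y=O(w^{-1})$, the restriction of $\hat T^{(0)}$ is $(0,0,c,c)$ for a scalar $c$. The constant term of \eqref{hatrec} then gives, on $\cW$,
\[
(\hat X^{(2)},\hat Y^{(2)})=16(\hat L,\hat Z)+(c-4)(1,1).
\]
So $(\hat L,\hat Z,0,0)\in\cT_\cW$. The map $\hat R$ sends the trivial quadruples to $(-2,-2)$, $(-2\hat L,1-2\hat Z)$ and $(1-2\hat L,-2\hat Z)$. Together with \eqref{hatrec}, this shows that the image under $\hat R$ of any member of $\cT_\cW$ has an extension in $\cT_\cW$. Hence $\cT_\cW$ contains a chain, and the claim follows from Proposition \ref{p:span}.

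By Proposition \ref{p:simple}, a member of $\cT$ outside finitely many hyperplanes has a higher Heun operator $\hat M$, with parameters $\hat a,\hat b$, that resolves the cutoffs on every summand. Its width is at most two, by Lemma \ref{l:hat}. The projectors $\Pi_\cW$ commute with $\hat L$ and $\hat Z$, so they commute with the cutoffs and have width at most one. For constants $c_\cW$ that separate the spectra,
\[
M=\hat M+\sum_\cW c_\cW\Pi_\cW
\]
resolves the cutoffs and has width at most two. \qed

\section{The Bannai--Ito polynomials}

We now prove (iii). Put $\Gamma_0=\{L,Z\}-L-Z$. Since $\dim\cH_1=1$, Proposition \ref{p:span} shows that $T_0$ and the trivial quadruples span all quadruples. So $\Gamma=f+g\Gamma_0$ with scalar series $f,g$. Here $g=4w^{-1}+\cdots$, because $(X^{(1)},Y^{(1)})=(4L-1,4Z-1)$. The coefficient of $w^{-2}$ in Lemma \ref{l:det} shows that $\Gamma_0$ satisfies a quadratic equation.

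On each two-dimensional eigenspace of $\hat L$, the matrix $\Gamma_0$ has a nonzero off-diagonal entry. So $\Gamma_0$ has exactly two eigenspaces $\cW_\pm$, and each meets every such plane in a line. A one-dimensional eigenspace of $\hat L$ lies in one of them. All the entries $E_{i+2}Z^2E_i$ are nonzero. The block of $\hat Z$ between consecutive eigenspaces of $\hat L$ is therefore triangular and invertible if both are planes, and nonzero otherwise. As $\hat Z$ commutes with $\Gamma_0$, it acts on $\cW_\pm$ as an irreducible tridiagonal matrix in an eigenbasis of $\hat L$.

On $\cW_\pm$ the operator \eqref{explicit} is Perline's operator for $\hat L,\hat Z$ plus a constant. By \eqref{blocks} it is tridiagonal, and its off-diagonal entries vanish only at the cutoff. So its spectrum is simple on $\cW_\pm\cap\ran\pi_1$ and on $\cW_\pm\cap\ker\pi_1$, and dually for $\pi_2$. The two constants are different multiples of $t$, so the spectra on $\cW_+$ and $\cW_-$ are disjoint for all but finitely many $t$.

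Conversely, Nomura and Terwilliger \cite{NT1} proved that for a Leonard pair every operator of width at most one has the form \eqref{heun}. If it commutes with both cutoffs, it is an affine function of $\Gamma_0$ by Section 3, and has at most two eigenvalues. When $\dim\cH\ge5$, one of $\ran\pi_1$ and $\ker\pi_1$ has dimension at least three, so such an operator does not resolve the cutoffs. The anti-Krawtchouk pairs of \cite{GVZ} provide examples in all these dimensions. This completes the proof of the Theorem. \qed

\section{Operators commuting with $V_1$ and $V_2$}

It is asked in \cite[Section 5]{GVZ} whether commuting with $V_1$ and $V_2$ forces an operator to commute with the cutoffs. The answer follows from (A) and the standard decomposition of a pair of projectors \cite{Hal}.

\begin{pr}
Let the pair be irreducible and the cutoffs proper. Every operator commuting with $V_1$ and $V_2$ commutes with $\pi_1$ and $\pi_2$ if and only if $J=K$ or $J+K\ge N-1$.
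\end{pr}

\begin{proof}
Let $\mathcal K$ be the orthogonal sum of
\[
\ran\pi_1\cap\ker\pi_2,\qquad\ker\pi_1\cap\ran\pi_2,\qquad\ker\pi_1\cap\ker\pi_2 .
\]
By (A), these spaces are nonzero exactly when $J>K$, $J<K$ and $J+K<N-1$ respectively. Both $V_k$ vanish on $\mathcal K$. On $\mathcal K^\perp$, $\pi_k$ is the projector onto the range of $V_k$, hence a polynomial in $V_k$. In particular $\mathcal K$ is the common kernel of the $V_k$, and $\mathcal K^\perp$ is the sum of their ranges. An operator commuting with $V_1,V_2$ thus preserves both spaces, commutes with the cutoffs on $\mathcal K^\perp$, and can be arbitrary on $\mathcal K$. So the property holds exactly when both cutoffs are scalar on $\mathcal K$, that is, when at most one of the three spaces is nonzero.
\end{proof}

\section{Conclusions}

We have shown the following.

(i) Band-time limiting for any finite bispectral pair admits a commuting operator with at most five block diagonals and simple spectrum on the range and kernel of each cutoff.

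(ii) Away from the Bannai--Ito type three block diagonals suffice. The operator keeps Perline's form, with $(L,Z,0,0)$ replaced by a generic solution of the linear equations \eqref{quad}. Section 3 shows that Perline's operator itself may fail.

(iii) For the finite families of Bannai--Ito polynomials the explicit operator \eqref{explicit} solves the problem, and its width cannot be reduced once $\dim\cH\ge5$.

Our results are finite-dimensional, and widths are counted in blocks. We give no lower bound on the gaps between eigenvalues. The equations \eqref{quad} and \eqref{R} make sense for matrix differential operators, but Lemma \ref{l:ext} and Proposition \ref{p:gen} would need new proofs there.

\end{document}
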